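\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\KR}{\mathbb{K}_{\RR}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\title[Convexity and real lifts of bitangent classes]{Convexity and real lifts of bitangent classes beyond smooth tropical quartics}
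\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto and Markwig showed that the seven bitangent classes of a generic smooth tropical quartic are tropically convex, and that each has zero or four real lifts. We extend both results to all canonical curves, with no condition on the genus, the reduction type or the tropicalization. The everywhere tangent hyperplanes of a tropical curve form explicit tropically convex classes, indexed by cycles modulo two. In genus $g$, the number of real lifts of a class is a multiple of $2^{g-1}$, which we compute exactly from the orientations of the real locus.

For plane quartics we describe all classes and count their lifts, proving a conjecture of Lee and Len. We also determine which smooth tropical quartics, and which generic skeletons, admit a real bitangent that is not totally real.
\end{abstract}

\maketitle

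\section{Introduction}\label{sec:intro}

An enumerative problem with finitely many solutions may have infinitely many tropical ones. The 28 bitangents of a plane quartic are the standard example. Baker, Len, Morrison, Pflueger and Ren~\cite{BLMPR} showed that the bitangent lines of a smooth tropical quartic form seven families, called \emph{bitangent classes}. Each class contains the tropicalizations of four algebraic bitangents~\cite{CJ,JL,LM}.

Cueto and Markwig~\cite{CM} proved two theorems about these classes. They sorted them into 41 shapes, all of which turn out to be tropically convex. They then showed that, for a generic quartic over a real closed valued field, each class has zero or four real lifts. Both proofs go case by case. Here we prove versions of the convexity and lifting theorems that need neither smoothness nor genericity of the tropical curve, and that hold in every genus.

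We call a tropical hyperplane $H$ a \emph{contact hyperplane} of a tropical curve $\Gamma$ if every connected component of $\Gamma\cap H$ has even intersection multiplicity. For plane quartics these are the tropical bitangents. Our first result is purely combinatorial.

\begin{theorem}\label{thm:convex}
Let $\Gamma\subset\TP^{n-1}$ be a connected tropical curve of even degree with first Betti number $b$. Its set of contact hyperplanes is the union of $2^b$ closed tropically convex sets, possibly empty, given by the inequalities~\eqref{eq:class}. A contact hyperplane $H$ lies in exactly $2^{b_1(\Gamma\cap H)}$ of them.
\end{theorem}

We call these sets \emph{contact classes}. Their construction adapts to embedded curves Zharkov's correspondence between tropical theta characteristics and cycles modulo two~\cite{Zh}.

Now let $\Gamma$ be the tropicalization of a smooth canonical curve $X\subset\PP^{g-1}$, in arbitrary coordinates. The contact classes then carry canonical labels $B_\gamma$, with $\gamma\in H_1(\Gamma,\FF)$. To each theta characteristic $\theta$ of $X$ we attach a cycle $\gamma(\theta)$, and the hyperplanes cutting out $2D$ with $D\in|\theta|$ tropicalize into $B_{\gamma(\theta)}$. The \emph{lifts} of $B_\gamma$ are the odd $\theta$ with $\gamma(\theta)=\gamma$.

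Suppose that $X\subset\PP^{g-1}$ is defined over a real closed complete non-Archimedean field $\KR$. A \emph{semi-orientation} is an orientation of all ovals of $X(\KR)$, up to simultaneous reversal. We call it \emph{admissible} unless $X$ is dividing and it is the complex semi-orientation. Ovals with an orientation $o$ trace an integral cycle $\trop(X_\RR,o)$ in $\Gamma$. This cycle is divisible by two, and we set
\[
\gamma(o):=\tfrac12\trop(X_\RR,o)\bmod 2\ \in H_1(\Gamma,\FF).
\]

\begin{theorem}\label{thm:real}
Let $X\subset\PP^{g-1}$ be any smooth canonical curve over $\KR$. If $X(\KR)\neq\emptyset$, the number of real lifts of $B_\gamma$ equals
\[
2^{g-1}\cdot\#\{\text{admissible semi-orientations } o \text{ with } \gamma(o)=\gamma\}.
\]
If $X(\KR)=\emptyset$, this number is $2^{g-1}$ when $\gamma=0$ and $g$ is odd, and zero otherwise. In particular, the number of real lifts of every connected component of the set of contact hyperplanes is divisible by $2^{g-1}$.
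\end{theorem}

Earlier work on real lifts assumes that $\Gamma$ is smooth. The sign rules of~\cite{CM} were developed in~\cite{GP,Ge} and extended to other fields in~\cite{MPS1}. Tritangent classes of space sextics are studied in~\cite{CLMR,CMR}. The closest result is due to Markwig, Payne and Shaw~\cite{MPS2}, who proved the zero-or-four theorem for all smooth tropical quartics. Following Kummer~\cite{Ku1}, they group the real bitangents by orientations, and they show that each group tropicalizes into a connected set. That step does not use smoothness, and we borrow the grouping from them. The new ingredient in Theorem~\ref{thm:real} is the identity $\gamma(\theta)=\gamma(o)$, which names the class that receives each group.

For quartics all of this can be read off in the plane. Write $R(\mu)\subset\RR^2$ for the open region, possibly empty, where the monomial $\mu$ dominates the equation of $X$. Put $R_i=R(x_i\cdot x_1x_2x_3)$ and $M=\{i:R_i\ne\emptyset\}$, so that $b=|M|$. Given a tropical line, write $U_i$ for the open sector where its $x_i$-term dominates. We allow degenerate lines.

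\begin{theorem}\label{thm:quartic}
Let $\Gamma$ be the tropicalization of any smooth plane quartic $X$ in residue characteristic zero. For $S\subset M$, let $B_S$ be the set of tropical lines such that, whenever $\{i,j,k\}=\{1,2,3\}$,
\[
U_i\cap R(x_j^3x_k)=\emptyset,\qquad R_i\subset U_i\ \text{ if } i\in S,\qquad R_i\cap U_i=\emptyset\ \text{ if } i\notin S.
\]
\begin{enumerate}[(i)]
\item The sets $B_S$ are tropically convex. They are the connected components of the set of tropical bitangents, except that $B_\emptyset$ is empty when $b=3$.
\item The class $B_S$ has $4\cdot2^{3-b}$ lifts if $S\neq\emptyset$, and $B_\emptyset$ has $4(2^{3-b}-1)$ lifts.
\item Suppose $X$ is real and has real points. Then $B_S$ has four real lifts for each admissible semi-orientation whose winding number around $R_i$ is $2$ modulo $4$ for $i\in S$ and $0$ modulo $4$ for $i\in M\smallsetminus S$. It has no other real lifts.
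\end{enumerate}
\end{theorem}

Lee and Len~\cite{LL} counted the bitangent classes of non-smooth tropical quartics and assigned multiplicities to them. They conjectured that a class of multiplicity $m$ has $4m$ lifts. Part (ii) proves this (Remark~\ref{rem:LL}). For $b=3$, parts (ii) and (iii) give back the zero-or-four theorem.

A real bitangent is \emph{totally real} if its tangency points are real. This always holds under the genericity conditions of~\cite{CM}. Cueto and Markwig asked for the tropicalizations and skeletons of the quartics where it fails~\cite[Question 7.4]{CM}. We answer this for all smooth tropicalizations and for generic skeletons. Failure does occur for some smooth tropical quartics, and Theorem~\ref{thm:smooth} lists them. For a trivalent skeleton of genus three with generic edge lengths, failure occurs exactly when the skeleton is a tripod with a loop at each tip (Theorem~\ref{thm:skeleton}). This is the one type that no smooth tropical plane quartic realizes~\cite{BJMS}.

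Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:classes} constructs the contact classes and proves Theorem~\ref{thm:convex}. Lifts over the algebraic closure are counted in Section~\ref{sec:lifts}, and real lifts in Section~\ref{sec:real}. Section~\ref{sec:total} treats total reality.

\subsection{How to use these results}
Given a real quartic, one lists the bounded regions of $\RR^2\smallsetminus\Gamma$ and records how often each oval winds around them. Theorem~\ref{thm:quartic} then gives all the counts. The next example shows that ``all or nothing'' fails when $b<3$, so that divisibility by four is the correct general statement.

\begin{example}
Let $X=V(x^4+y^4+z^4-t^{-1}xyz^2)$ over the real Puiseux series. Then $\Gamma$ is a triangle with three ends of weight four, and $M=\{3\}$. The classes $B_\emptyset$ and $B_{\{3\}}$ have 12 and 16 lifts. The real locus has one oval in each of the two quadrants $xy>0$, and each oval runs once around the triangle. Two non-nested ovals do not divide a quartic, so both semi-orientations are admissible. Their winding numbers are $0$ and $\pm2$. Hence each class has exactly four real lifts. Those of $B_\emptyset$ are the lines $y=\alpha x$ with $4t^2(1+\alpha^4)=\alpha^2$.
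\end{example}

\section{Tropical curves, contact hyperplanes and differentials}\label{sec:prelim}

Throughout, $\KK$ is an algebraically closed, complete, non-trivially valued non-Archimedean field of residue characteristic zero. We write $\log|a|=-\val(a)$ and use the max convention. In statements about real curves, $\KK=\KR(\sqrt{-1})$ with $\KR$ real closed and complete, and $\sigma$ denotes conjugation. An element $1+h\in\KR$ with $|h|<1$ is a square, hence positive. Puiseux series are covered by passing to the completion. We write $[P]$ for $1$ or $0$ according to whether the statement $P$ holds.

\subsection{Contact hyperplanes}
Let $\TP^{n-1}$ be the set of vectors in $[-\infty,\infty)^n$ with a finite entry, modulo $\RR(1,\dots,1)$. A \emph{tropical curve} $\Gamma$ is the closure in $\TP^{n-1}$ of a balanced weighted rational polyhedral complex of pure dimension one. We view it as a finite graph, subdivide it freely, and assume that it is connected.

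Let $\varphi$ be a continuous piecewise linear function with integer slopes on the finite part of $\Gamma$. We write $d\varphi$ for the 1-chain whose coefficient on an oriented edge is the weight times the slope, and we set $\dv\varphi=-\partial d\varphi$. Define a divisor $D_k$ as follows. An end of weight $w$ and primitive direction $u$, normalized by $\max_ju_j=0$, contributes $-wu_k$ at its limit point. Then $D_k$ is supported on $\{x_k=-\infty\}$, and balancing gives $\dv(x_j-x_k)=D_j-D_k$. The common degree of the $D_k$ is the \emph{degree} of $\Gamma$.

For $c\in\TP^{n-1}$, put $F_c(x)=\max_j(c_j+x_j)$ and define the open \emph{sectors}
\[
U_k(c)=\{x: c_k+x_k>c_j+x_j\text{ for all }j\ne k\}.
\]
The tropical hyperplane $H_c$ is the complement of their union. The divisor
\[
\Gamma\cdot H_c:=D_k+\dv(F_c-x_k)
\]
does not depend on $k$. It vanishes on every $U_k(c)$, so it is supported on $H_c$. It is the stable intersection, completed by its contributions at infinity.

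\begin{definition}
We say that $H_c$ is a \emph{contact hyperplane} if $\Gamma\cdot H_c$ has even degree on each connected component of $\Gamma\cap H_c$.
\end{definition}

A set of vectors $c$ is \emph{tropically convex} if it is closed under $(c,c')\mapsto\max(a+c,a'+c')$ for all $a,a'\in\RR$. Such a set is path connected. The vertex of a tropical line is $-c$, so for lines this is the min-convexity of~\cite{CM}.

\subsection{Differentials on skeletons}\label{sec:diff}
Let $X$ be a smooth projective non-hyperelliptic curve of genus $g\geq3$ over $\KK$, embedded by a basis $\omega_1,\dots,\omega_g$ of holomorphic differentials. Let $\Gamma$ be the image of $\trop\colon X^\an\to\TP^{g-1}$.

We choose a skeleton $\Sigma\subset X^\an$ whose leaves include the zeros and poles of all differentials under consideration. The points retracting to an open edge $\varepsilon$ form an open annulus or punctured disc $A_\varepsilon$. By~\cite{BPR}, the map $\trop$ factors through $\Sigma$. After subdividing, it sends each edge to a vertex or linearly onto an edge, and the weight of an edge of $\Gamma$ is the sum of the expansion factors above it. Hence
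\begin{equation}\label{eq:push}
\trop_*d\log|\omega_j/\omega_k|=d(x_j-x_k),\qquad \trop_*\dv\omega_k=D_k.
\end{equation}

We use the following facts about a non-zero rational differential $\omega$; see~\cite[Section 3]{TT}.
\begin{enumerate}[(a)]
\item Let $z$ be a coordinate on $A_\varepsilon$, and orient $\varepsilon$ so that $|z|$ increases. Then
\begin{equation}\label{eq:annulus}
\omega=a\,z^{n}(1+h)\,\frac{dz}{z}\qquad\text{with } a\in\KK^* \text{ and } |h|<1 .
\end{equation}
The integer $n=n_\varepsilon(\omega)$ depends only on the oriented edge. These integers are the slopes of a continuous function $\varphi_\omega$ on the finite part of $\Sigma$.
\item At a vertex $v$ of type 2, a multiple of $\omega$ reduces to a non-zero differential on the residue curve $C_v$. The reduction has order $n_\varepsilon-1$ at the point given by an edge $\varepsilon$ oriented towards $v$. It has no other zeros or poles.
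\item The residue of $\omega$ along $\varepsilon$ is the coefficient of $dz/z$ in its Laurent expansion. The residues along the edges oriented towards $v$ sum to zero. After the scaling in (b), they reduce to the residues of the reduction.
\end{enumerate}
Let $G$ be the minimal skeleton, with canonical divisor $K_G$ and retraction $r\colon X^\an\to G$. Taking degrees in (b) gives
\begin{equation}\label{eq:slope}
r_*\dv\omega=K_G+\dv(\varphi_\omega|_G).
\end{equation}

\subsection{Planar curves}\label{sec:planar}
We call $X$ \emph{planar} if it is a smooth curve $V(f)$ of degree at least $4$ in $\PP^2$, or of bidegree at least $(3,3)$ in $\PP^1\times\PP^1$. Write $f=\sum a_m\chi^m$, where $m$ runs over the lattice points of the corresponding triangle or rectangle. Let $A$ be the set of its $g$ interior lattice points. We use the basis
\[
\omega_k=\frac{\chi^k\,dx}{xy\,f_y},\qquad k\in A.
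\]
The canonical embedding is then the restriction of a Veronese or Segre--Veronese embedding. It identifies $\Gamma$ with the closure of the plane tropical curve of $f$ in $\TP^2$ or $\TP^1\times\TP^1$.

Let $R_m\subset\RR^2$ be the open region where the term $a_m\chi^m$ dominates, and let $\partial R_m$ be the sum of the edges of $\Gamma$ bounding it. The genus is at most the number of interior lattice points of the Newton polygon of $f$, so all of $A$ is interior to that polygon. Thus the bounded regions are indexed by $M=\{m\in A:R_m\ne\emptyset\}$. Since $X$ is smooth, it has at most one branch at each torus-fixed point, so distinct ends of $\Gamma$ have distinct limits. Therefore $S\mapsto\sum_{m\in S}\partial R_m$ identifies the subsets of $M$ with $H_1(\Gamma,\FF)$.

\section{Contact classes and their convexity}\label{sec:classes}

In this section and the next, chains have coefficients in $\FF$. We identify a 1-chain with the union of its closed edges.

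\begin{definition}
A \emph{parity datum} on a tropical curve $\Gamma\subset\TP^{n-1}$ is a tuple $\eta=(\eta_1,\dots,\eta_n)$ of 1-chains with $\partial\eta_k=D_k$ and $\eta_j+\eta_k=d(x_j-x_k)$ for all $j,k$. Its \emph{contact class} is
\begin{equation}\label{eq:class}
B_\eta=\Big\{c\ :\ c_k+x_k\le\max_{j\ne k}(c_j+x_j)\ \text{ for all $k$ and all }x\in\eta_k\Big\}.
\end{equation}
Equivalently, $c\in B_\eta$ if and only if $U_k(c)$ misses $\eta_k$ for every $k$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A parity datum is determined by $\eta_1$, which can be any chain with boundary $D_1$. Since $\Gamma$ is connected and of even degree, there are $2^b$ of them. Each inequality in~\eqref{eq:class} defines a closed tropically convex set, so $B_\eta$ is closed and tropically convex.

Fix $c$ and subdivide $\Gamma$ so that $\Gamma\cap H_c$ is a subgraph. Given a parity datum $\eta$, the chain
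\[
\tau=\eta_k+d(F_c-x_k)
\]
does not depend on $k$, and $\partial\tau=\Gamma\cdot H_c$ modulo two. The map $\eta\mapsto\tau$ is a bijection onto the set of chains with this boundary.

The function $F_c-x_k$ is constant on $U_k(c)$, so $\tau$ and $\eta_k$ agree there. Hence $c\in B_\eta$ if and only if $\tau$ is supported on $\Gamma\cap H_c$. A chain on this subgraph with boundary $\Gamma\cdot H_c$ exists if and only if $H_c$ is a contact hyperplane. When they exist, such chains form a torsor under $H_1(\Gamma\cap H_c,\FF)$.
\end{proof}

The tropicalization of a canonical curve has a distinguished parity datum. Given a rational differential $\omega\neq0$, let $Z(\omega)$ be the sum of the edges $\varepsilon$ of $\Sigma$ for which $n_\varepsilon(\omega)$ is even.

\begin{lemma}\label{lem:Z}
Modulo two we have $\partial Z(\omega)=\dv\omega$, and $Z(u\omega)=Z(\omega)+d\log|u|$ for every rational function $u\ne0$.
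\end{lemma}

\begin{proof}
The second claim is clear from~\eqref{eq:annulus}. On the edge leaving a leaf $p\in X(\KK)$ we have $n_\varepsilon=\operatorname{ord}_p\omega+1$, which gives the first claim at $p$. At a vertex $v$ of type 2, the edges of $Z(\omega)$ correspond to the points where the reduction has odd order. Their number is even, because a canonical divisor on $C_v$ has even degree.
\end{proof}

By Lemma~\ref{lem:Z} and~\eqref{eq:push}, the chains $\kappa_k:=\trop_*Z(\omega_k)$ form a parity datum. We label the contact classes by
\[
B_\gamma:=B_{(\kappa_1+\gamma,\dots,\kappa_g+\gamma)},\qquad\gamma\in H_1(\Gamma,\FF).
\]
For planar curves these labels depend only on $\Gamma$. Congruences between lattice points are taken modulo two.

\begin{proposition}\label{prop:kappa}
If $X$ is planar, then $\kappa_k=\sum_{m\equiv k}\partial R_m$. Hence, for $S\subset M$, we have $c\in B_S$ if and only if for each $k\in A$ the value of
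\begin{equation}\label{eq:colour}
[m\equiv k]+[m\in S]\pmod 2
\end{equation}
is the same for all regions $R_m$ that meet $U_k(c)$.
\end{proposition}

\begin{proof}
Let $e$ be an edge of weight $w$ between $R_m$ and $R_{m'}$. Monomial changes of coordinates and rescalings alter $\omega_k$ only by a constant. So we may assume that $m'-m=(0,w)$ and that $e$ lies on the line $\log|y|=0$.

Take a closed interval $I$ in the interior of $e$, and let $\mathcal A$ be the ring of the annulus $\log|x|\in I$. Over $I$, Weierstrass preparation gives $f=\chi^m uP$, where $P\in\mathcal A[y]$ is monic of degree $w$ and $u$ is a unit of constant absolute value. The part of $X^\an$ above $I$ is a disjoint union of annuli $A_1,\dots,A_q$, one for each edge of $\Sigma$ above $e$. As the residue characteristic is zero, $A_i$ has a coordinate $z_i$ with $z_i^{d_i}=x$. Thus
\[
\mathcal A[y]/(P)\cong\prod_{i=1}^q\mathcal A[z_i]/(z_i^{d_i}-x),\qquad \sum_i d_i=w .
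\]

Let $\nu_i$ be the slope of $\log|P_y|$ with respect to $\log|z_i|$. The norm of $P_y$ is the discriminant of $P$ up to sign, so $\sum\nu_i$ is the slope of this discriminant with respect to $\log|x|$. The discriminants of the two presentations above differ by the square of a unit. Hence $\sum\nu_i\equiv\sum(d_i-1)=w-q$.

The exponent of $\omega_k$ on $A_i$ is $n_i=d_i(k_1-m_1)-\nu_i$. So the coefficient of $e$ in $\kappa_k$ is
\[
\sum_{i=1}^q(n_i+1)\equiv w(k_1-m_1+1)\pmod 2.
\]
This equals $[m\equiv k]+[m'\equiv k]$ modulo two, which proves the formula for $\kappa_k$.

The chain $\kappa_k+\sum_{m\in S}\partial R_m$ therefore consists of the edges across which~\eqref{eq:colour} changes. Since $U_k(c)\cap\RR^2$ is open and convex, the second claim follows.
\end{proof}

\section{Lifting contact classes}\label{sec:lifts}

Given a theta characteristic $\theta$ on $X$, choose a divisor $D$ in its class and a rational differential $\omega_\theta$ with divisor $2D$. Two choices of $\omega_\theta$ differ by a square. By Lemma~\ref{lem:Z}, the chain $Z(\omega_\theta)$ is a cycle that depends only on $\theta$. We define
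\[
\gamma(\theta):=\trop_*Z(\omega_\theta)\in H_1(\Gamma,\FF).
\]

\begin{proposition}\label{prop:lifts}
A hyperplane cutting out $2D$ with $D\in|\theta|$ tropicalizes into $B_{\gamma(\theta)}$. Let $L$ be the image of $\trop_*\colon H_1(\Sigma,\FF)\to H_1(\Gamma,\FF)$ and let $\rho=\dim L$. Then $B_\gamma$ has
\[
2^{g-1}\big(2^{g-\rho}-[\gamma=0]\big)
\]
lifts if $\gamma\in L$, and none otherwise.
\end{proposition}

\begin{proof}
Let $\omega=\sum a_k\omega_k$ have divisor $2D$, and put $c_k=\log|a_k|$. Above $U_k(c)$ we have $|\omega/\omega_k|=|a_k|$, so $Z(\omega)$ and $Z(\omega_k)$ agree there. Thus $\kappa_k+\gamma(\theta)$ misses $U_k(c)$, which is the first claim.

For the count we use a theorem of Caporaso, Melo and Pacini~\cite[Sections 3 and 5]{CMP}, which extends~\cite{JL}. Let $\beta=b_1(G)$. For $P\in H_1(G,\FF)$, let $\psi_P$ be the function that vanishes on $P$ and equals minus the distance to the nearest vertex on every other edge. Define $T_P$ by $2T_P=K_G+\dv\psi_P$. Their theorem states that the $T_P$ represent the distinct theta characteristics of $G$, and that for $P\neq0$ exactly $2^{2g-\beta-1}$ odd theta characteristics of $X$ specialize to $[T_P]$. There are $2^{2g-1}-2^{g-1}$ odd ones in total, so $2^{2g-\beta-1}-2^{g-1}$ of them specialize to $[T_0]$.

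Let $P=Z(\omega_\theta)$, which is a cycle and so lies in $G$. The slopes of $\varphi_{\omega_\theta}$ and of $\psi_P$ are even exactly on $P$. By~\eqref{eq:slope}, the divisor $r_*D-T_P$ is the divisor of $(\varphi_{\omega_\theta}-\psi_P)/2$, a function with integer slopes. Hence $\theta$ specializes to $[T_P]$. Summing over the $2^{\beta-\rho}$ cycles $P$ above $\gamma\in L$ gives the formula.
\end{proof}

For planar curves the rank $\rho$ is also determined by $\Gamma$, however singular $\Gamma$ may be.

\begin{lemma}\label{lem:onto}
If $X$ is planar, then $L=H_1(\Gamma,\FF)$.
\end{lemma}

\begin{proof}
Give $\Gamma$ the graph structure dual to the Newton subdivision. Suppose first that the initial form of $f$ at each vertex is irreducible as a Laurent polynomial. The fiber of $X^\an$ over a vertex is then an affinoid having a model with integral special fiber, so it is connected. Each bounded edge of $\Gamma$ lifts to a path in $\Sigma$. Indeed, $\log|x|$ and $\log|y|$ are harmonic, so an edge of $\Sigma$ above it can be prolonged monotonically in both directions until it reaches the endpoints. Joining these paths inside the fibers lifts every cycle.

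In general, we must show that every connected double cover $\Gamma'\to\Gamma$ pulls back to a connected cover of $X^\an$. Choose $f'$ with the same support and the same valuations as $f$, with generic initial coefficients, and with $V(f')$ smooth. A generic Laurent polynomial with two-dimensional support is irreducible by Bertini's theorem, so the first case applies to $f'$.

Consider the pencil $f_\lambda=(1-\lambda)f+\lambda f'$. Let $\Omega$ be the part of the closed Berkovich unit disc where $V(f_\lambda)$ is smooth and all coefficients keep their absolute values. It is the complement of finitely many open residue discs and finitely many $\KK$-points. So $\Omega$ is connected, and it contains $0$ and $1$.

The total space of the family over $\Omega$ maps continuously to $\Gamma$. The pullback of $\Gamma'$ is a finite \'etale cover of it, hence smooth and proper over $\Omega$. Its Stein factorization is finite \'etale over $\Omega$, so the number of connected components of the geometric fibers is constant. This number is one at $\lambda=1$, and therefore also at $\lambda=0$.
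\end{proof}

\begin{theorem}\label{thm:planar}
Let $X$ be planar and let $b=|M|$. For $S\subset M$, the class $B_S$ has $2^{g-1}(2^{g-b}-[S=\emptyset])$ lifts, and it is empty exactly when this number is zero. For plane quartics, plane quintics and curves of bidegree $(3,n)$, the non-empty classes are the connected components of the set of contact hyperplanes.
\end{theorem}

\begin{proof}
The count follows from Proposition~\ref{prop:lifts} and Lemma~\ref{lem:onto}. Odd theta characteristics are effective, so a class with a lift is non-empty.

We show that $B_\emptyset=\emptyset$ when $b=g$. Given $c$, consider the points of $A$ that maximize $c_k-\log|a_k|$, and let $k$ be a vertex of their convex hull. The edges of the Newton subdivision at $k$ positively span the plane, so one of them joins $k$ to a point $m$ that is not a maximizer. This edge is primitive because all points of $A$ are vertices of the subdivision. Hence $m\not\equiv k$, and the dual edge $e$ lies in $\kappa_k$. On the interior of $e$ only the terms $k$ and $m$ of $f$ dominate, so the choice of $k$ and $m$ puts this interior in $U_k(c)$. Thus $c\notin B_\emptyset$.

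A cycle in $\Gamma\cap H_c$ lies in $\RR^2$ and encloses a bounded sector $U_k(c)$. This forces $k$ to be interior to the convex hull of $A$, which is impossible in the cases listed. By Theorem~\ref{thm:convex} the classes are then disjoint. They are closed, connected and finite in number, so they are the connected components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}(i) and (ii)]
By Theorems~\ref{thm:convex} and~\ref{thm:planar}, it suffices to match the two descriptions of $B_S$. The monomials congruent to $x_i\cdot x_1x_2x_3$ are itself, $x_j^3x_k$ and $x_jx_k^3$. A non-empty sector $U_i$ is stable under decreasing the $j$-th coordinate. So it meets the region of a monomial not divisible by $x_j$, where~\eqref{eq:colour} vanishes.

Proposition~\ref{prop:kappa} therefore says that $U_i$ misses all regions where~\eqref{eq:colour} equals one. These are $R(x_j^3x_k)$ and $R(x_jx_k^3)$, the region $R_i$ if $i\notin S$, and the regions $R_j$ with $j\in S\smallsetminus\{i\}$. An open set misses two sectors exactly when it lies in the third, so we obtain the stated conditions.
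\end{proof}

\begin{remark}\label{rem:LL}
In~\cite{CM,LL} the Newton polygon is the full triangle and lines are non-degenerate. Restricting to such lines loses no class. Indeed, the quartics with tropicalization $\Gamma$ are then Zariski dense, and a general quartic has no bitangent through a coordinate point.

By~\cite[Section 4]{LL}, the multiplicity of a class is the number of classes converging into it when smooth tropical quartics converge to $\Gamma$. The condition that a sector misses a region passes to limits. So the class labeled by a non-empty $S'\subset\{1,2,3\}$ converges into $B_{S'\cap M}$. Hence $B_S$ has multiplicity $2^{3-b}-[S=\emptyset]$, and Theorem~\ref{thm:quartic}(ii) is the conjecture of Lee and Len.
\end{remark}

\begin{remark}
Classes can overlap from degree six on. Take the sextic with $\val(a_m)=m_1^2+m_2^2+m_3^2$ in homogeneous coordinates, and let $c_k=\log|a_k|$ for $k\in A$. Then $R_k\subset U_k(c)$ for all $k\in A$. If $m\equiv k$ and $m\ne k$, then on $R_m$ the term $(m+k)/2\in A$ exceeds the term $k$, so $U_k(c)$ misses $R_m$. Hence $c\in B_A$. The hexagon $\partial R_{(2,2,2)}$ lies in $H_c$, so $c$ belongs to a second class.
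\end{remark}

\section{Real lifts of contact classes}\label{sec:real}

Let $X$ and the $\omega_k$ be defined over $\KR$. The \emph{ovals} of $X$ are the semialgebraically connected components of $X(\KR)$. Let $s$ be their number. By Tarski's principle, the following results of Gross and Harris~\cite{GH} hold over $\KR$.

If $s>0$, every real divisor class contains a real divisor. There are $2^{g+s-1}$ real theta characteristics, and
\begin{equation}\label{eq:GH}
2^{g-1}\big(2^{s-1}-[X\text{ is dividing}]\big)
\end{equation}
of them are odd. If $s=0$, the number of real odd theta characteristics is $2^{g-1}$ for odd $g$ and zero for even $g$.

Suppose that $s>0$ and that $\theta$ is real. We may take $\omega_\theta$ real. All its zeros and poles have even order, so it orients the ovals. The resulting semi-orientation $o(\theta)$ depends only on $\theta$. The next lemma is essentially known, compare~\cite{Ku1,Ku2}; we include a short proof.

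\begin{lemma}\label{lem:packets}
Let $s>0$. Every semi-orientation is induced by a real theta characteristic. An admissible one is induced by exactly $2^{g-1}$ odd real theta characteristics, and the complex one by none.
\end{lemma}

\begin{proof}
Let $N$ be the group of classes of real divisors $E$ with $2E=\dv u$ for a real function $u\geq0$. Two real theta characteristics induce the same semi-orientation if and only if they differ by an element of $N$. There are $2^{s-1}$ semi-orientations, so $|N|\geq2^g$.

The Weil pairing of two elements of $N$, represented by real divisors with disjoint supports, is $u(E')/u'(E)$. This is positive, so it equals $1$. Thus $N$ is isotropic. It follows that $|N|=2^g$ and that every semi-orientation occurs.

By~\cite{Mu}, the function $\alpha\mapsto h^0(\theta+\alpha)+h^0(\theta)$ is a quadratic form for the Weil pairing, and its Arf invariant is the parity of $\theta$. It is linear on $N$. If it vanishes on $N$, then $\theta$ is even, because $N$ is maximal isotropic. So each coset $\theta+N$ has either $0$ or $2^{g-1}$ odd members.

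By Stokes' theorem over $\RR$ and Tarski's principle, no holomorphic differential induces the complex semi-orientation. Its coset therefore has no odd member. By~\eqref{eq:GH}, every other coset has $2^{g-1}$.
\end{proof}

We now make the cycle $\trop(X_\RR,o)$ precise. Choose $\Sigma$ invariant under $\sigma$, and subdivide it so that every invariant edge is fixed pointwise. If $\sigma\varepsilon\neq\varepsilon$, then $A_\varepsilon$ has no real points.

Suppose $\sigma\varepsilon=\varepsilon$. The conjugate $\bar z$ of a coordinate $z$ on $A_\varepsilon$ has the form $\lambda z(1+h)$ with $|\lambda|=1$ and $|h|<1$. So one of $z+\bar z$ and $\sqrt{-1}(z-\bar z)$ is a real coordinate. In a real coordinate $z$, the real points of $A_\varepsilon$ form two \emph{arcs}, given by $z>0$ and $z<0$, and each runs along $\varepsilon$.

\begin{definition}
An orientation $o$ of the ovals directs each arc, and hence the edge below it. The sum of these directed edges over all arcs is an integral chain on $\Sigma$. Its image in $\Gamma$ is $\trop(X_\RR,o)$.
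\end{definition}

\begin{proposition}\label{prop:half}
The chain $\trop(X_\RR,o)$ is a well-defined cycle with even coefficients. If $s>0$, then $\gamma(\theta)=\gamma(o(\theta))$ for every real theta characteristic $\theta$. If $s=0$, then $\gamma(\theta)=0$ for every real $\theta$.
\end{proposition}

\begin{proof}
If $\theta$ is real, then $Z(\omega_\theta)$ is invariant under $\sigma$. Since $\trop\circ\,\sigma=\trop$, the edges that are not fixed cancel in pairs in $\gamma(\theta)$. If $s=0$ there are no fixed edges, so $\gamma(\theta)=0$.

Let $s>0$. By Lemma~\ref{lem:packets}, any orientation $o$ is induced by some real $\omega_\theta$. On a fixed edge, write $\omega_\theta$ as in~\eqref{eq:annulus} with $z$ and $a$ real. The factor $1+h$ is positive at real points. So $o$ points in the direction of increasing $|z|$ exactly where $az^n>0$. In particular, the direction is constant along each arc.

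The two arcs have the same direction if $n$ is even, and opposite directions if $n$ is odd. Thus the coefficient of a fixed edge is $\pm2$ if the edge lies in $Z(\omega_\theta)$, and $0$ otherwise. Dividing by two and pushing forward to $\Gamma$ gives $\gamma(o)=\gamma(\theta)$.

It remains to check that the chain on $\Sigma$ is closed. At a leaf, $n$ is odd and the coefficient vanishes. At a fixed vertex $v$ of type 2, the fixed edges with even $n$ correspond to the real points of $C_v$ where the reduction of $\omega_\theta$ changes sign. Along each oval of $C_v$ these points are alternately sources and sinks, so their contributions cancel.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:real} and~\ref{thm:quartic}(iii)]
For $s>0$, combine Lemma~\ref{lem:packets} with Proposition~\ref{prop:half}. For $s=0$, combine the count of Gross and Harris with Proposition~\ref{prop:half}. Each non-empty class is connected, so each component of the set of contact hyperplanes is a union of classes. This gives the divisibility statement. Finally, for a planar curve the coefficient of $\partial R_m$ in an integral cycle is its winding number around $R_m$.
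\end{proof}

\section{Real bitangents that are not totally real}\label{sec:total}

In this section $X=V(f)$ is a smooth plane quartic over $\KR$. We call a real bitangent \emph{isolated} if it cuts out $2p+2\sigma p$ with $p\ne\sigma p$. For generic quartics with smooth tropicalization there are none, by~\cite[Theorem 7.1]{CM}. As noted there, this also follows from Klein's formula and~\cite{BL}. The genericity assumption cannot be dropped.

\begin{example}
The symmetric quartic
\[
f=xyz(x+y+z)+t\sum x^2y^2+t^2\sum x^3y+t^5\sum x^4,
\]
where each sum runs over the distinct permutations of a monomial, has the smooth honeycomb tropicalization. On the line $x+y+z=0$ it restricts to $(t-2t^2+2t^5)(x^2+xy+y^2)^2$. So this line is an isolated bitangent.
\end{example}

\subsection{Smooth tropicalizations}
Let $\Gamma$ be a smooth tropical quartic whose vertices have coordinates in the value group. Suppose that it has a \emph{central vertex}, that is, a vertex dual to the triangle $x^2yz,\,xy^2z,\,xyz^2$. Normalize the valuations $\nu(m)$ of the coefficients to vanish on this triangle. On the side of the Newton polygon where the $i$-th variable is absent, $\nu$ attains its minimum $\lambda_i>0$ at a single point $p_i$. This point is the third vertex of the adjacent triangle, and $\lambda_1,\lambda_2,\lambda_3$ are the lattice lengths of the edges at the central vertex.

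\begin{theorem}\label{thm:smooth}
The curve $\Gamma$ is the tropicalization of a real quartic with an isolated bitangent if and only if it has a central vertex and, after permuting the variables, both conditions below hold.
\begin{enumerate}[(i)]
\item We have $\lambda_1=\lambda_2\le\lambda_3$.
\item If $p_1=p_2$, then $\mu=\nu(yz^3)$ and $\mu'=\nu(xz^3)$ satisfy $\mu=\mu'$ or $4\min(\mu,\mu')\geq3\lambda_1+\lambda_3$.
\end{enumerate}
\end{theorem}

We first locate an isolated bitangent.

\begin{lemma}\label{lem:central}
If $\Gamma$ is smooth and $\ell$ is an isolated bitangent of $X$, then $\Gamma$ has a central vertex, and it is the vertex of the tropicalization of $\ell$.
\end{lemma}

\begin{proof}
Each coordinate line meets $X$ in four distinct points, so it is not $\ell$. Hence $p$ lies in the torus. Let $P\in\RR^2$ be the common tropicalization of $p$ and $\sigma p$. For a point $Q$ with coordinates in the value group, move $Q$ to the origin by a real rescaling, and let $f_Q$ and $\ell_Q$ be the reductions of $f$ and $\ell$. We use the following fact repeatedly:
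\begin{equation}\label{eq:reduce}
\text{if $\ell_Q\nmid f_Q$, then $f_Q$ cuts out the reduction of $2p+2\sigma p$ on the line $\ell_Q$.}
\end{equation}

\emph{Step 1: $\ell_P$ divides $f_P$.} Suppose not. By~\eqref{eq:reduce} all their common zeros lie in the torus. So no variable divides $f_P$, and the cell dual to $P$ meets all three sides of the Newton polygon. A lattice triangle with one vertex interior to each side has area at least $3/2$. Hence the cell contains a corner and a point of the opposite side. Up to symmetry these are $(0,0)$ and $(1,3)$, and a third vertex can only be $(0,1)$ or $(1,2)$. So
\[
f_P=a+by+b'xy^2+cxy^3\qquad\text{with } ac\ne0 \text{ and } bb'=0.
\]
This quartic passes through $(1:0:0)$ and $(0:1:0)$, so $\ell_P$ does not. Thus $\ell_P$ is given by $x=\alpha+\alpha'y$ with $\alpha'\neq0$. By~\eqref{eq:reduce},
\[
a+by+b'\alpha y^2+(b'\alpha'+c\alpha)y^3+c\alpha'y^4=c\alpha'(y^2+\beta y+\delta)^2\qquad\text{with }\delta>0.
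\]
The coefficient of $y^2$ gives $b'\neq0$, hence $b=0$ and $\beta=0$. The coefficients of $y^3$ and $y^2$ now give $2\delta=-(\alpha/\alpha')^2$, a contradiction.

Since $f_P$ is irreducible as a Laurent polynomial, it is a monomial times $\ell_P$.

\emph{Step 2: a bound on exponents.} Let $e$ be a horizontal edge dual to the segment from $(u,v)$ to $(u,v+1)$. Suppose that $\ell_Q\mid f_Q$ at interior points of $e$, and that $P$ is strictly to the right of the left endpoint of $e$, if there is one. We claim that $u\le1$.

If $u\geq1$, there is a left endpoint $Q$. There $\ell_Q$ does not involve $x$, and $f_Q=x^{u-1}(ay^j+xy^v\ell_Q)$ with $a\ne0$. On the line $\ell_Q$ this is a non-zero multiple of $x^{u-1}$. Both tangency points reduce to $x=\infty$, so~\eqref{eq:reduce} gives $u=1$.

\emph{Step 3: there is a vertex $V$ with $\ell_V\mid f_V$, such that $P=V$ or $P$ is interior to an edge at $V$.} By Step 1 and symmetry, we may assume that $P$ is interior to a horizontal edge as in Step 2. Let $V$ be the first point to its right that is a vertex of $\Gamma$ or of the tropicalization of $\ell$. Then
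\[
\ell_V=\ell_P+nx,\qquad f_V=x^uy^v(\ell_P+axy^j),\qquad (a,n)\ne(0,0),
\]
for some integer $j$. On the line $\ell_V$ we get $f_V=x^{u+1}y^v(ay^j-n)$. Both tangency points reduce to the point with $x=0$, where $y\ne0$. Since $u\le1$, \eqref{eq:reduce} shows that $ay^j-n$ vanishes there to order at least two, or identically. If $n=0$, it is a non-zero constant. So $n\neq0$, and $y$ is a coordinate on the line. This forces $j=0$ and $a=n$, as required.

Now $f_V$ is a cubic monomial times the trinomial $\ell_V$. Step 2 applies to each of the three edges at $V$, after permuting the variables. So each exponent in the monomial is at most one, and the monomial is $xyz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $e_1=(0,1,-1)$, $e_2=(-1,0,1)$ and $e_3=(1,-1,0)$. These vectors lie in the plane $x+y+z=0$ and sum to zero. Given $N_1,N_2,N_3>0$, there is a unique quadratic form $h$ on this plane with $h(e_i)=N_i^2$. It is definite if and only if the $N_i$ satisfy the strict triangle inequalities.

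Suppose that $\ell$ is isolated. By Lemma~\ref{lem:central}, we may rescale so that $\ell=x+y+z$, the coefficients of $f$ have valuations $\nu$, and $f|_\ell=h^2$ with $h$ positive definite. Then $N_i^4=f(e_i)$ has valuation $\lambda_i$. By the triangle inequalities the smallest $\lambda_i$ occurs at least twice, which is (i).

If $p_1=p_2$, this point is $z^4$, and $\nu$ increases strictly away from it along both sides. If also $\mu\neq\mu'$, then $N_1^4-N_2^4$ has valuation $\min(\mu,\mu')$. So $\val(N_1-N_2)=\min(\mu,\mu')-3\lambda_1/4$. Since $-N_3<N_1-N_2<N_3$, this is at least $\lambda_3/4$, which is (ii).

Conversely, assume (i) and (ii). If two of the $p_i$ coincide, we may take them to be $p_1$ and $p_2$, with $\mu\le\mu'$. Indeed, any other coincidence makes all $\lambda_i$ equal, and then (ii) is automatic. Choose $N_1\geq N_3>0$ of valuations $\lambda_1/4$ and $\lambda_3/4$. If $p_1=p_2$ and $\mu<\mu'$, use (ii) to choose $N_2$ with
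\[
0<N_2-N_1<N_3,\qquad \val(N_2-N_1)=\mu-3\lambda_1/4.
\]
Otherwise put $N_2=N_1$. The corresponding form $h$ is definite.

We construct a real form $f_0$, supported on the twelve boundary monomials and with valuations $\nu$, such that $f_0(e_i)=N_i^4$ for $i=1,2,3$. We solve for three coefficients and choose the other nine arbitrarily with the required valuations.
\begin{itemize}
\item If the $p_i$ are distinct, solve the $i$-th equation for the coefficient of $p_i$, in order of decreasing $\lambda_i$. All other coefficients in that equation have larger valuation and are already known.
\item If $p_1=p_2$, solve the third equation for the coefficient of $p_3$. Then solve the difference of the first two for the coefficient of $yz^3$, and finally the first for the coefficient of $z^4$.
\end{itemize}
At each step the value obtained is a sum with a unique term of smallest valuation, and that valuation is the required one.

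On $x+y+z=0$, the form $h^2-f_0$ vanishes at all $e_i$. So it equals $xyz\cdot l$ there, for a linear form $l$ whose coefficients have positive valuation. The quartic $f=f_0+xyz(x+y+z+l)$ has tropicalization $\Gamma$, hence is smooth, and it restricts to $h^2$.
\end{proof}

\subsection{Generic skeletons}
There are five trivalent graphs with first Betti number three. Two of them have pairwise disjoint cycles. In the notation of~\cite{BJMS}, the graph $(212)$ is a chain of three cycles joined by two bridges, and $(303)$ is a tripod with a loop at each tip.

\begin{theorem}\label{thm:skeleton}
Suppose that the minimal skeleton $G$ of $X$ is trivalent with first Betti number three. Assume that its six edge lengths satisfy no non-trivial linear relation with integer coefficients in $[-4,4]$. Then $X$ has an isolated bitangent if and only if $G$ is the graph $(303)$.
\end{theorem}

\begin{proof}
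The edge lengths are distinct, so $\sigma$ preserves every edge and vertex of $G$. It can only flip loops. We will also use that a holomorphic differential has residue zero along a bridge. This follows by summing fact (c) of Section~\ref{sec:diff} over one side of the bridge.

Suppose that $\dv\omega=2p+2\sigma p$, and let $\varphi=\varphi_\omega|_G$. If $p$ retracts to the interior of a loop, replace $\varphi$ on that loop by its value at the base point. By~\eqref{eq:slope}, we get
\[
K_G+\dv\varphi=4P
\]
for a point $P$ that is not interior to a loop. Summing this identity over a set $\{\varphi>a\}$ shows that all slopes of $\varphi$ lie in $[-4,4]$.

Let $G'$ be $G$ if $P$ is a vertex, and otherwise let it be $G$ minus the open edge containing $P$. The function $\varphi$ is linear on each edge of $G'$. By genericity it is constant on every cycle of $G'$. At a vertex the outgoing slopes sum to $-1$, or to $3$ at $P$, so they do not all vanish. Hence the cycles of $G'$ are pairwise disjoint. Moreover, at a vertex other than $P$ on such a cycle, the third edge has outgoing slope $-1$.

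\emph{Case 1: $P$ is a vertex or lies on a bridge.} Then all cycles of $G$ are disjoint. In the graph $(212)$, one of the two closed bridges would miss $P$ and have outgoing slope $-1$ at both ends, which is absurd. So $G$ is $(303)$.

\emph{Case 2: $P$ is interior to an edge $\varepsilon$ that is neither a loop nor a bridge.} Here $\varphi$ was not modified. The graph $G'$ consists of two disjoint cycles joined by a path. The function $\varphi$ leaves both cycles with slope $-1$, so the path has one or two interior vertices, which are endpoints of $\varepsilon$.

We claim that one of these vertices, say $V$, has outgoing slope $1$ on a bridge of $G$ and outgoing slope $a\geq0$ on the other edge of the path. If there is one interior vertex, both of its slopes along the path equal $1$, and its edge to the cycle that misses $\varepsilon$ is a bridge. If there are two, both outer edges of the path are bridges, and the middle edge has non-negative outgoing slope at one of its ends.

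The third slope at $V$ is $-2-a$. By fact (b), the reduction of $\omega$ on $C_V\cong\PP^1$ is a multiple of $z^{a+1}dz/(z-1)^2$, with the bridge at $z=1$. Its residue there is non-zero, a contradiction. So Case 2 does not occur.

Conversely, let $G$ be $(303)$, and let $V$ be the center of the tripod. The three bridges give real points $z_1,z_2,z_3$ of $C_V$, which is therefore a real projective line. The reductions at $V$ of holomorphic differentials form a vector space of dimension three~\cite[Lemma 4.3]{AB}. They have poles only at the $z_i$, with zero residues.

The divisor $K_G$ has degree one on each branch of $G\smallsetminus\{V\}$. So by~\eqref{eq:slope} the outgoing slopes at $V$ are at most $1$, and the poles have order at most two. Choose real linear forms $L_i$ vanishing at $z_i$ with $L_1+L_2+L_3=0$. The space of reductions is then spanned by the three differentials $dz/L_i^2$.

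Lift these and take real parts to obtain real coordinates on $\PP^2$. In these coordinates, $X$ reduces to the irreducible quartic parametrized by $(L_1^{-2}:L_2^{-2}:L_3^{-2})$, namely
\[
\tilde f=(xy+yz+zx)^2-4xyz(x+y+z).
\]
We seek $\alpha,\beta$ and a binary quadratic form $h$ with
\[
f\big(x,y,-(1+\alpha)x-(1+\beta)y\big)=h(x,y)^2 .
\]
These are five equations in five unknowns. Over the residue field they have the solution $\alpha=\beta=0$, $h=h_0:=x^2+xy+y^2$.

The linearization at this solution sends $(\alpha,\beta,h_1)$ to $-(\alpha x+\beta y)\tilde f_z-2h_0h_1$. On the line $x+y+z=0$ we have $\tilde f_z\equiv-4xyz$ modulo $h_0$, and $h_0$ is coprime to $xyz$. So the linearization is injective, hence bijective. Hensel's lemma gives a solution over $\KR$. The form $h$ reduces to $h_0$, so it is definite and the bitangent is isolated.
\end{proof}

Theorem~\ref{thm:skeleton} describes the generic point of each maximal cone of the moduli space of tropical curves of genus three. Theorem~\ref{thm:smooth} shows that more skeletons occur along walls. We have not classified these.

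\begin{question}
Which skeletons with special edge lengths, higher valence, or vertices of positive genus come from real quartics with an isolated bitangent?
\end{question}

\end{document}
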